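\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[Thm]{Definition}
\newtheorem{choice}[Thm]{Choice}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Pencils and characteristic varieties of toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first characteristic variety of a toric arrangement is not determined by the defining characters, the poset of layers and the integer cohomology ring. The failure occurs among the components of dimension one, and we prove that it cannot occur in higher dimension. For every toric arrangement we also list all components of dimension at least three, and we show that the corank of the fundamental group is one more than the largest number of parallel hypertori.
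\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A recurring question about an arrangement of submanifolds is how much of the topology of its complement can be read off from the way the submanifolds meet. For complex hyperplanes, the incidence data determine the cohomology ring \cite{OS} but not the fundamental group \cite{Ryb}. Between the two lies the first characteristic variety, that is, the set of rank one local systems with nonzero first cohomology. It controls the first Betti numbers of finite abelian covers and the maps of the complement onto curves. Its components through the trivial character are described by multinets and hence are combinatorial \cite{FY}. There are also \emph{translated} components, first found by Suciu \cite{Su02}, and it is a long-standing question whether these are combinatorial (see \cite{Su26} for a recent discussion).

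This paper is about arrangements of hypertori in a complex torus. The study of their cohomology ring was started by De Concini and Procesi \cite{DP}. A presentation over the integers was given in \cite{CDDMP}, and Callegaro and Delucchi constructed explicit generators from the toric Salvetti complex \cite{CD}. The poset of layers determines the rational cohomology ring. It does not determine the integer one, as Pagaria showed by changing the defining characters \cite{Pag}. Much less is known about jump loci. The closest work is that of Cohen and Lee \cite{CL}, who computed the first resonance variety and the corank of the fundamental group for the toric arrangements of type $C$ and their discriminantal versions.

Here we treat arbitrary toric arrangements, in any dimension, and we obtain the following.
\begin{itemize}
\item[(1)] The first characteristic variety is not combinatorial. Two complexified arrangements of eight hypertori in $(\C^*)^2$ have the same characters, the same poset of layers and isomorphic integer cohomology rings, but different numbers of one-dimensional components. Their finite abelian covers have different first Betti numbers (Theorem \ref{thm:pair}).
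\item[(2)] Among components of positive dimension, this can only happen in dimension one. Every component of dimension at least two contains the trivial character and is determined by the cohomology ring (Corollary \ref{cor:comb}).
\item[(3)] Every component of dimension at least three comes either from a family of parallel hypertori or from a single exceptional pencil, of type $C_2$ (Theorem \ref{thm:fibr}). It follows that the corank of the fundamental group is one more than the largest number of parallel hypertori (Corollary \ref{cor:corank}).
\end{itemize}

Statements (2) and (3) rest on a classification of the pencils of Laurent polynomials with four special members. In the projective plane, the bound of four completely reducible members is due to Stipins and Yuzvinsky \cite{Sti,Yuz}, see also \cite{PY}. Our method is different. Every toric arrangement has the incidences of a periodic arrangement of real hyperplanes, and this allows us to use Kelly's closest-pair proof of the Sylvester--Gallai theorem \cite{Cox}. That real geometry obstructs such pencils is known from the non-existence of real $4$-nets \cite{CF}. In the periodic setting parallel lines leave one way out, and it leads to the pencil of type $C_2$.

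We do not settle the question for hyperplane arrangements (see Remark \ref{rem:lines}). Nor do we list the components of dimension two, or study isolated points.

Section \ref{sec:setup} recalls what we need about toric arrangements and their maps to curves. In Section \ref{sec:pencils} we classify pencils with four special members, and in Section \ref{sec:large} we deduce (2) and (3). The two arrangements of (1) are constructed and compared in Section \ref{sec:pair}.

\section{Toric arrangements}\label{sec:setup}

\subsection{Hypertori and layers}
Let $\Lambda\simeq\Z^d$ be the character lattice of a complex torus $T$, so that $\C[\Lambda]$ is the ring of Laurent polynomials on $T$. A \emph{hypertorus} is a level set $\chi^{-1}(a)$, with $\chi\in\Lambda$ primitive and $a\in\C^*$. A level set of a non-primitive character is regarded as the union of its components. Two hypertori are \emph{parallel} if their characters agree up to inversion.

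A \emph{toric arrangement} is a finite nonempty set $\A$ of hypertori, and its complement is $M(\A):=T\setminus\bigcup\A$. It is \emph{complexified} if all the constants $a$ have modulus one. The \emph{poset of layers} consists of the connected components of the intersections of elements of $\A$, ordered by reverse inclusion.

\begin{df}
A Laurent polynomial is \emph{split} if it is a unit of $\C[\Lambda]$ times a (possibly empty) product of binomials $\chi-a$.
\end{df}

\subsection{Characteristic varieties and fibrations}
Write $M=M(\A)$. The \emph{first characteristic variety} of $M$ is
$$\V(M):=\{\rho\in\Hom(\pi_1(M),\C^*)\mid H^1(M;\C_\rho)\neq0\}.$$
It depends only on the group $\pi_1(M)$.

\begin{df}
A \emph{fibration} is a surjective morphism $f\colon M\to S$ onto a smooth curve, with connected generic fibre, taken up to isomorphisms of $S$. Since $M$ is rational, $S$ is $\PP^1$ with $r\geq0$ \emph{punctures}. A fibre is \emph{multiple}, of multiplicity $k\geq2$, if $k$ is the greatest common divisor of the multiplicities of its components.
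\end{df}

Suppose that $r\geq1$ and that the multiple fibres have multiplicities $k_1,\dots,k_n$. Then $f$ induces a surjection of $\pi_1(M)$ onto the orbifold group
$$\Gamma_f=F_{r-1}*\Z/k_1*\cdots*\Z/k_n,$$
where $F_{r-1}$ is free of rank $r-1$. We will use the following theorem of Arapura, in the refined form due to Dimca and to Artal Bartolo, Cogolludo-Agust\'in and Matei.

\begin{Thm}[\cite{Ara,Dim,ACM}]\label{thm:arapura}
There are finitely many fibrations with $r\geq3$, or with $r=2$ and $n\geq1$. The irreducible components of $\V(M)$ of positive dimension are the sets $f^*Z$, where $f$ is one of these fibrations and $Z$ is a connected component of $\Hom(\Gamma_f,\C^*)$, the identity component being excluded if $r=2$. The set $f^*Z$ has dimension $r-1$, and distinct pairs $(f,Z)$ give sets with finite intersection. For all but finitely many $\rho\in Z$,
$$\dim H^1(M;\C_{f^*\rho})=r-2+\#\{j\mid \rho\text{ is nontrivial on }\Z/k_j\}.$$
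\end{Thm}

\subsection{Pencils}
A \emph{pencil} is a two-dimensional subspace $W\subset\C[\Lambda]$ whose elements have no common non-unit factor. Its \emph{members} are its nonzero elements, up to scalars. Distinct members are coprime.

\begin{df}\label{df:special}
A pencil is \emph{special} if it has four distinct members $u_1,\dots,u_4$ such that $u_1,u_2,u_3$ are split and $u_4=g^kh$, with $k\geq2$, $h$ split and $g\in\C[\Lambda]$. We allow $g$ to be a unit.
\end{df}

\begin{Rem}\label{rem:pencil}
Write a fibration as a quotient of coprime Laurent polynomials, and let $W$ be their span. The member of $W$ over a puncture has no zero on $M$, so it is split. The member over a multiple fibre has the form $g^kh$ with $g$ not a unit. Hence $W$ is special if $r\geq4$, and also if $r=3$ and there is a multiple fibre.
\end{Rem}

\begin{df}
A pencil has \emph{rank one} if, after multiplication by a unit, it lies in $\C[\chi^{\pm1}]$ for some primitive $\chi$. It has \emph{type $C_2$} if, after multiplication by a unit, it is spanned by
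$$x-y\quad\text{and}\quad xy-1,$$
where $x$ and $y$ are nonzero constant multiples of two linearly independent characters.
\end{df}

The second pencil appears in \cite[Table 1]{CL}.

\begin{Lem}\label{lem:C2}
All members of a pencil of type $C_2$ are squarefree. Its split members are
\begin{equation}\label{eq:C2}
x-y,\qquad xy-1,\qquad (x-1)(y+1),\qquad (x+1)(y-1),
\end{equation}
and its generic member is irreducible.
\end{Lem}

\begin{proof}
The members are pulled back from squarefree polynomials along the smooth map $(x,y)\colon T\to(\C^*)^2$, so they are squarefree. For $\tau\neq0$ the Newton polygon of $xy-1+\tau(x-y)$ is a parallelogram. If this member is split, its binomial factors are parallel to the two sides. Then the two products of opposite vertex coefficients agree, which gives $\tau^2=1$.

For generic $\tau$ the curve $xy-1+\tau(x-y)=0$ in $(\C^*)^2$ is smooth and connected. It has a puncture where $x$ has a simple zero and $y$ has neither zero nor pole, and another one where the roles are exchanged. So its fundamental group surjects onto $\Z^2$, and its preimage in $T$ is connected.
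\end{proof}

\section{Pencils with four special members}\label{sec:pencils}

We will prove that every special pencil has rank one or type $C_2$. Until Theorem \ref{thm:pencils}, we assume that $d=2$ and we fix a special pencil $W$ that does not have rank one. We move all binomial factors of $g$ into $h$, so that $g$ has none.

\subsection{Base points}

\begin{df}
A hypertorus has \emph{colour} $i\in\{1,2,3,4\}$ if its equation divides $u_i$. Its \emph{multiplicity} is the exponent of that equation in $u_i$. A \emph{base point} is a common zero of the members of $W$.
\end{df}

No hypertorus has two colours, and there are finitely many base points. Two hypertori of different colours can only meet at base points.

\begin{Lem}\label{lem:exists}
There is a base point.
\end{Lem}

\begin{proof}
Two non-parallel hypertori in $T$ always meet, so it is enough to find two such hypertori with different colours. At least two of $u_1,u_2,u_3$ are not units, since a pencil spanned by two units has rank one. Hence, if there is no such pair, all hypertori of colours $1,2,3$ are level sets of one character $\chi$. Then $u_1,u_2,u_3$ are homogeneous for the grading of $\C[\Lambda]$ by $\Lambda/\Z\chi$. They satisfy a linear relation with nonzero coefficients, so they have the same degree. Thus $W$ has rank one, a contradiction.
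\end{proof}

\begin{Lem}\label{lem:local}
Let $p$ be a base point and $i$ a colour. Then $p$ lies on at least three coloured hypertori of colour different from $i$. If it lies on exactly three, then one of the following holds.
\begin{itemize}
\item[(S)] The point $p$ lies on exactly one hypertorus of each colour, and these four have multiplicity one.
\item[(D)] We have $i\neq4$, and $p$ lies on no hypertorus of colour $4$. It lies on two hypertori of colour $i$, on two of a second colour, and on one of the third. The last one has multiplicity two and the other four have multiplicity one.
\end{itemize}
\end{Lem}

\begin{proof}
Let $n_j$ be the number of hypertori of colour $j$ through $p$, and let $q_j$ be the lowest homogeneous part of $u_j$ in logarithmic coordinates centred at $p$. The forms $q_1,q_2,q_3$ are nonconstant and pairwise coprime, so no two of them can cancel. The linear relation among $u_1,u_2,u_3$ therefore forces them to have the same degree $e$. It follows that $q_1,\dots,q_4$ are four distinct members of a pencil of binary forms of degree $e$ without common factor.

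Suppose that $n_4\geq1$. The first claim is then clear. In case of equality, $n_j=1$ for all $j\neq i$. So two of $q_1,q_2,q_3$ are $e$-th powers of linear forms, and all the other members of the pencil of forms are squarefree. Consider the third colour $j\neq i$. The form $q_j$ is a power of a linear form, multiplied by a $k$-th power if $j=4$. As it is squarefree, $e=1$. This gives (S).

Suppose that $n_4=0$. Then $q_4$ is a $k$-th power, so $e\geq2$ and $q_4$ has at most $e/2$ distinct roots. The Riemann--Hurwitz formula for $q_1/q_2\colon\PP^1\to\PP^1$ gives
$$2e-2\geq(3e-n_1-n_2-n_3)+e/2,\quad\text{that is,}\quad n_1+n_2+n_3\geq 3e/2+2.$$
For $i=4$ this gives at least five hypertori. For $i\leq3$ we have $n_i\leq e$, so the other two numbers add up to at least $e/2+2\geq3$. Equality forces $e=n_i=2$, which gives (D).
\end{proof}

\subsection{The real picture}

The groups $\C^*$ and $\R/\Z$ are divisible, their torsion subgroups are isomorphic to $\Q/\Z$, and their torsion-free ranks are equal. So they are isomorphic as abstract groups.

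\begin{choice}
Fix a group isomorphism $\theta\colon\C^*\to\R/\Z$.
\end{choice}

Composition with $\theta$ is a bijection $T=\Hom(\Lambda,\C^*)\to\Hom(\Lambda,\R/\Z)$. It sends $\chi^{-1}(a)$ to the level set $\chi=\theta(a)$. Lifting to the plane $\Hom(\Lambda,\R)$, we get a periodic, locally finite arrangement of coloured lines with multiplicities, and a periodic discrete set of base points. Incidences are preserved. Thus lines of different colours meet only at base points, and Lemma \ref{lem:local} holds for the lines through a base point.

\begin{df}
Given a Euclidean metric on this plane, a \emph{closest pair} $(p,\ell)$ consists of a base point $p$ and a coloured line $\ell\not\ni p$ whose distance $\delta$ is as small as possible.
\end{df}

Closest pairs exist by periodicity and Lemma \ref{lem:exists}. When one is given, we call the direction of $\ell$ \emph{vertical}, and we measure \emph{heights} by orthogonal projection onto $\ell$.

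\begin{Lem}\label{lem:zigzag}
Let $(p,\ell)$ be a closest pair.
\begin{itemize}
\item[(i)] The point $p$ lies on a vertical coloured line $\ell'$, whose colour differs from that of $\ell$. There is no base point strictly between $\ell$ and $\ell'$.
\item[(ii)] The base points on $\ell\cup\ell'$ have distinct heights and lie alternately on $\ell$ and $\ell'$. Consecutive ones are joined by coloured lines, whose colours differ from those of $\ell$ and $\ell'$. We call the resulting path the \emph{zigzag}.
\item[(iii)] Either all base points on $\ell\cup\ell'$ are of type {\rm(S)}, or all are of type {\rm(D)}. In the second case $\ell$ and $\ell'$ have multiplicity two.
\item[(iv)] Every non-vertical coloured line has multiplicity one.
\end{itemize}
\end{Lem}

\begin{proof}
We start with Kelly's observation.
\begin{itemize}
\item[$(*)$] If a coloured line $m$ joins $p$ to a point $q\in\ell$, then no base point $q'\neq q$ of $\ell$ has height between those of $p$ and $q$, endpoints included.
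\end{itemize}
Indeed, such a point $q'$ would not lie on $m$. Its distance from $m$ would be at most that of the foot of $p$ on $\ell$, which is less than $\delta$.

Let $i$ be the colour of $\ell$. A non-vertical line through $p$ of colour different from $i$ meets $\ell$ at a base point. By $(*)$ there are at most two such lines. By Lemma \ref{lem:local} there are exactly two, together with a vertical line $\ell'$ through $p$ of some colour $j\neq i$. By $(*)$ again, no base point of $\ell$ has the height of $p$, and the two lines join $p$ to the base points of $\ell$ immediately above and below it. Minimality of $\delta$ gives the rest of (i).

Any base point of $\ell'$ forms a closest pair with $\ell$, and any base point of $\ell$ forms one with $\ell'$. So what we have just said applies to all of them. Suppose that two base points $p_1,p_2$ of $\ell'$ were consecutive in height on $\ell\cup\ell'$, with $p_1$ the lower one. Then $p_1$ would be joined to a base point $q\in\ell$ higher than $p_2$, contradicting $(*)$ for the pair $(q,\ell')$. By symmetry, the base points alternate. The line joining two consecutive ones has colour different from $i$, as seen from its end on $\ell'$, and different from $j$, as seen from its end on $\ell$. This proves (ii).

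At a base point of $\ell'$, the lines of colour different from $i$ are $\ell'$ and the two lines of the zigzag. So the point has type (S) or (D), and the same holds on $\ell$. In type (D), the vertical line is the only line of its colour through the point, so it is the one of multiplicity two. Hence the type is constant along $\ell$, and along $\ell'$. If it is (D) along one of them, then $i,j\in\{1,2,3\}$ and the whole zigzag has the remaining colour of $\{1,2,3\}$. This excludes (S) along the other one, and proves (iii).

Finally, a non-vertical coloured line differs in colour from $\ell$ or from $\ell'$. So it passes through a base point on $\ell\cup\ell'$, and (iv) follows from (iii).
\end{proof}

\begin{Lem}\label{lem:noD}
Type {\rm(D)} does not occur in Lemma \ref{lem:zigzag}, for any metric.
\end{Lem}

\begin{proof}
Suppose that it does, so that there is a vertical line $\ell$ of multiplicity two. Choose linear coordinates $(\xi,\eta)$ in which $\xi$ is constant on $\ell$, and consider the metrics $R^2d\xi^2+d\eta^2$. As $R\to\infty$, the least positive distance from a base point to a coloured line parallel to $\ell$ tends to infinity. The distance from a given base point to a given line not parallel to $\ell$ stays bounded. So for large $R$ the line of a closest pair is not parallel to $\ell$. Lemma \ref{lem:zigzag}.(iv), applied to this new pair, says that $\ell$ has multiplicity one, a contradiction.
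\end{proof}

\subsection{The classification}

Fix a metric and a closest pair, with vertical lines $\ell$ and $\ell'$. Choose a basis $s,t$ of $\Lambda$ such that the vertical hypertori are the level sets of $s$. Let $N$ be the number of base points in one period of $\ell$. By Lemma \ref{lem:zigzag}.(ii) this is also their number in one period of $\ell'$. The \emph{width} of a Laurent polynomial in a variable is the difference between its highest and lowest exponent in that variable.

\begin{Lem}\label{lem:width}
The member $u_4$ is split. After multiplying $W$ by a power of $t$, each $u_i$ has lowest exponent $0$ and highest exponent $N$ in $t$.
\end{Lem}

\begin{proof}
Write the non-vertical hypertori as level sets of characters $s^at^b$ with $b>0$. Such a hypertorus meets each vertical one in $b$ points. Fix a colour $i$, and take one of $\ell,\ell'$ whose colour is not $i$. Lines of colour $i$ cross it only at base points. Each base point on it lies on exactly one line of colour $i$, which has multiplicity one. So the exponents $b$ of colour $i$ add up to $N$. Thus $u_1,u_2,u_3$ and $h$ have width $N$ in $t$.

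In the linear relation among $u_1,u_2,u_3$, the highest exponent of $t$ occurs at least twice, and so does the lowest. As the three widths are equal, the three ranges of exponents coincide. The exponents of $u_4=g^kh$ lie in this same range, so $g$ has width zero in $t$. Then $g$ is split. Since it has no binomial factor, it is a unit.
\end{proof}

The four colours now play symmetric roles. We renumber them so that $\ell$ has colour $1$ and $\ell'$ has colour $2$. The edges of the zigzag then have colours $3$ and $4$ alternately, and their slopes alternate in sign. Let $d_i$ be the sum of the exponents $a$ over the non-vertical hypertori of colour $i$.

\begin{Lem}\label{lem:slopes}
The numbers $d_1$ and $d_2$ lie strictly between $d_3$ and $d_4$.
\end{Lem}

\begin{proof}
Let $q$ be a base point of $\ell$. The line of colour $2$ through $q$ cannot cross the zigzag between $\ell$ and $\ell'$, because there is no base point there. So its slope lies strictly between the slopes of the two edges of the zigzag at $q$. The same holds for the line of colour $1$ through a base point of $\ell'$. We sum these inequalities over one period. The slope of a level line of $s^at^b$ is a fixed nonconstant affine function of $a/b$, and the corresponding hypertorus is counted $b$ times. So the sum of the $N$ slopes of colour $i$ is a nonconstant affine function of $d_i$, the same for all $i$.
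\end{proof}

Exchanging the colours $3$ and $4$ if necessary, we assume that $d_3>d_4$. The next computation is an elementary relative of Nevanlinna's four-value theorem.

\begin{Lem}\label{lem:faces}
After multiplying $W$ by a unit and rescaling the $u_i$, we have $u_1=u_3-u_4$, $u_2=u_3+u_4$ and
$$u_3=1+\cdots+\nu z,\qquad u_4=-\nu+\cdots-z.$$
Here $\nu$ is a constant multiple of $s^n$ for some $n>0$, $z$ is a constant multiple of $s^{d_1}t^N$, and the dots stand for terms with $t$-exponent strictly between $0$ and $N$. The vertical coloured hypertori are given by $\nu=-1$, of colour $1$, and by $\nu=1$, of colour $2$.
\end{Lem}

\begin{proof}
Let $b_i\in\C[s^{\pm1}]$ be the coefficient of $t^0$ in $u_i$. Since $u_i$ is split, the roots of $b_i$ in $\C^*$ give the vertical hypertori of colour $i$, and the coefficient of $t^N$ in $u_i$ is $\mu_ib_i$, where $\mu_i$ is a nonzero constant multiple of $s^{d_i}$.

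Rescale so that $u_1=u_3-u_4$ and $u_2=u_3-\lambda u_4$, with $\lambda\neq0,1$. Comparing the coefficients of $t^0$ and $t^N$ gives
\begin{equation}\label{eq:faces}
(\mu_3-\mu_1)b_3=(\mu_4-\mu_1)b_4,\qquad(\mu_3-\mu_2)b_3=\lambda(\mu_4-\mu_2)b_4 .
\end{equation}
Eliminating $b_3$ and $b_4$, we find
$$\mu_3(\lambda\mu_2-\mu_1)+(1-\lambda)(\mu_3\mu_4+\mu_1\mu_2)+\mu_4(\lambda\mu_1-\mu_2)=0.$$
By Lemma \ref{lem:slopes}, both monomials of the first summand have higher degree than the four others, and both monomials of the last summand have lower degree than the four others. So each of the three summands vanishes. This gives $\lambda=-1$, $\mu_2=-\mu_1$ and $\mu_3\mu_4=\mu_1^2$.

Put $\nu=\mu_3/\mu_1$ and $z=\mu_1t^N$. The first equation in \eqref{eq:faces} becomes $b_4=-\nu b_3$. Since $b_3$ and $b_4$ have no common root in $\C^*$, they are units, and we may assume that $b_3=1$. Then $b_1=1+\nu$ and $b_2=1-\nu$, and all the claims follow.
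\end{proof}

\begin{Prop}\label{prop:plane}
The pencil $W$ has type $C_2$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:faces}, the values of $s$ on the vertical coloured hypertori form a coset of the group of $2n$-th roots of unity, and each of the two colours takes a coset of the $n$-th roots of unity. So in the real picture the vertical lines are equally spaced, with colours $1$ and $2$ alternately. The lines $\ell$ and $\ell'$ are consecutive, hence the spacing is $\delta$. Every vertical line carries base points, because it meets the lines of colour $3$.

Therefore Lemmas \ref{lem:zigzag} and \ref{lem:noD} apply to \emph{every} strip between two consecutive vertical lines. In such a closed strip, the lines of colour $3$ appear as alternate edges of the zigzag, so they are disjoint. Hence no two lines of colour $3$ meet anywhere, and they are all parallel. The same holds for colour $4$.

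It follows that the exponents of $u_3$ lie on the segment from the exponent of $1$ to that of $\nu z$, and the exponents of $u_4$ on the segment from that of $\nu$ to that of $z$. Let $0<j<N$, and let $c_3,c_4$ be the coefficients of $t^j$ in $u_3,u_4$. Each is zero or a monomial in $s$. If both are nonzero, their degrees differ by $|n-2nj/N|<n$. So $c_3-c_4$ and $c_3+c_4$ are zero or have width less than $n$ in $s$. But $1+\nu$ divides $u_1$, hence $c_3-c_4$, and $1-\nu$ divides $u_2$, hence $c_3+c_4$. Thus $c_3=c_4=0$.

We conclude that $u_3=1+\nu z$ and $u_4=-\nu-z$. Take $x=\nu$ and $y=-z$.
\end{proof}

We now drop the standing assumptions.

\begin{Thm}\label{thm:pencils}
On a torus of any dimension, every special pencil has rank one or type $C_2$.
\end{Thm}

\begin{proof}
Let $E\subset\Lambda$ be the set of exponents that occur in $W$. Let $F\subset\Lambda$ be the finite set consisting of the characters of the binomial factors of $u_1,u_2,u_3$ and of all elements $e_1+e_2-e_3-e_4$ with $e_i\in E$. Note that $F$ contains all differences of elements of $E$. A generic homomorphism $\pi\colon\Lambda\to\Z^2$ kills no nonzero element of $F$, and sends linearly independent pairs in $F$ to linearly independent pairs.

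The induced ring homomorphism $\pi_*\colon\C[\Lambda]\to\C[\Z^2]$ is injective on the span of $E$, and it sends nonzero split polynomials to split polynomials or to zero. The polynomials $\pi_*u_1$ and $\pi_*u_2$ are coprime: non-parallel hypertori pull back to non-parallel ones, and distinct parallel hypertori pull back to disjoint ones. So $\pi_*W$ is a special pencil, and by Proposition \ref{prop:plane} it has rank one or type $C_2$.

In the first case $\pi(E)$ is collinear. Then so is $E$, and $W$ has rank one. In the second case $\pi(E)$ is the vertex set of a parallelogram. Then so is $E$, and $W$ is spanned by two binomials supported on the two diagonals. Up to a unit these are $\alpha+\beta XY$ and $\gamma X+\gamma'Y$, with $X,Y$ independent characters and nonzero coefficients. Rescaling $X$ and $Y$ shows that $W$ has type $C_2$.
\end{proof}

\section{Components of dimension at least two}\label{sec:large}

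In this section $\A$ is any toric arrangement and $M=M(\A)$.

\subsection{Fibrations with at least three punctures}

\begin{Thm}\label{thm:fibr}
A fibration of $M$ with at least three punctures has no multiple fibres. The fibrations with at least four punctures are exactly the following.
\begin{itemize}
\item[(a)] The maps $\chi\colon M\to\C^*\setminus\{a_1,\dots,a_m\}$, where $\chi$ is primitive, $\chi^{-1}(a_1),\dots,\chi^{-1}(a_m)$ are all the level sets of $\chi$ in $\A$, and $m\geq2$.
\item[(b)] The maps
$$\frac{(x-1)(y+1)}{(x+1)(y-1)}\colon M\longrightarrow\PP^1\setminus\{0,\infty,1,-1\},$$
where $x,y$ are nonzero constant multiples of independent characters and $\A$ contains all components of the zero sets of the polynomials \eqref{eq:C2}.
\end{itemize}
\end{Thm}

\begin{proof}
The maps in (a) are clearly fibrations, and those in (b) are fibrations by Lemma \ref{lem:C2}. Neither kind has multiple fibres.

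Now let $f$ be a fibration with at least four punctures, or with three punctures and a multiple fibre. By Remark \ref{rem:pencil} and Theorem \ref{thm:pencils}, its pencil has rank one or type $C_2$. In the first case $f$ is a rational function of a primitive character $\chi$. This function has degree one because the generic fibre is connected. So $f$ has no multiple fibre, it has at least four punctures, and it is of the form (a). In the second case Lemma \ref{lem:C2} shows that $f$ has no multiple fibre and that its punctures are the four members \eqref{eq:C2}. So $f$ is of the form (b).
\end{proof}

\subsection{Consequences}

Recall that the first resonance variety of $M$ is the set of classes $a\in H^1(M;\C)$ such that $ab=0$ for some $b\in H^1(M;\C)\setminus\C a$.

\begin{Cor}\label{cor:comb}
Every component of $\V(M)$ of dimension at least two contains the trivial character. These components are the exponentials of the components of the first resonance variety. In particular they are determined by the ring $H^*(M;\Z)$, and their number in each dimension is determined by the poset of layers. Those of dimension at least three correspond bijectively to the fibrations {\rm(a)} and {\rm(b)} of Theorem \ref{thm:fibr}.
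\end{Cor}

\begin{proof}
The first and the last claim follow from Theorems \ref{thm:arapura} and \ref{thm:fibr}. The space $M$ is formal \cite{Dup}. So, by the tangent cone theorem \cite[Theorem A]{DPS}, the positive-dimensional components of $\V(M)$ through the trivial character are the exponentials of the components of the resonance variety. By Theorem \ref{thm:arapura} they all have dimension at least two. Finally, the ring $H^*(M;\Q)$ is determined by the poset of layers \cite{CDDMP,Pag}.
\end{proof}

The \emph{corank} of a group is the largest rank of a free quotient.

\begin{Cor}\label{cor:corank}
Let $m$ be the largest number of pairwise parallel hypertori in $\A$. Then $\pi_1(M)$ has corank $m+1$.
\end{Cor}

\begin{proof}
The character of a largest parallel family is a fibration with $m+2$ punctures, so $\pi_1(M)$ surjects onto $F_{m+1}$. Conversely, suppose that $\pi_1(M)$ surjects onto $F_c$. Since $m\geq1$, we may assume that $c\geq3$. The characters of $F_c$ pull back to a subtorus of $\V(M)$ of dimension $c$, so there is a fibration with $r\geq c+1\geq4$ punctures. In case (a) of Theorem \ref{thm:fibr} we have $r\leq m+2$. In case (b) we have $r=4$, and $m\geq2$ because $\A$ contains the components of $x=1$ and of $x=-1$. In both cases $c\leq m+1$.
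\end{proof}

For the discriminantal arrangements $\mathcal C^k_n$ of \cite{CL} one has $m=2k+2$, and we recover the corank $2k+3$ found there.

\section{Components of dimension one}\label{sec:pair}

\subsection{Two arrangements}

\begin{df}
Fix $c\in\C$ with $|c|=1$ and $c^4\neq1$. For $\epsilon=\pm1$, let $\A_\epsilon$ be the following arrangement in the torus $(\C^*)^2$ with coordinates $(s,w)$:
$$
\begin{array}{llll}
H_1\colon w=cs,\quad & H_2\colon w=(cs)^{-1},\quad & H_3\colon w=s/c,\quad & H_4\colon w=c/s,\\[3pt]
V_{+}\colon s=1, & V_{-}\colon s=-1, & U\colon s=1/c, & U_\epsilon\colon s=\epsilon c .
\end{array}
$$
We write $\A_\pm$ for $\A_{\pm1}$ and set $M_\epsilon:=M(\A_\epsilon)$. The level sets of $s$ are called \emph{vertical}.
\end{df}

The hypertori $H_1,H_3$ are parallel, and so are $H_2,H_4$. Table \ref{tab} lists all intersection points. The characters and the incidences do not depend on $\epsilon$, so the two posets of layers are identified by matching $U_+$ with $U_-$.

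\begin{table}[ht]
\begin{tabular}{|c|c||c|c|}
\hline
triple point & hypertori & double point & hypertori\\
\hline
$(1,c)$ & $H_1,H_4,V_+$ & $(-1/c,-1)$ & $H_1,H_2$\\
$(-1,-c)$ & $H_1,H_4,V_-$ & $(-\epsilon c,-\epsilon)$ & $H_3,H_4$\\
$(1,1/c)$ & $H_2,H_3,V_+$ & $(1/c,1/c^2)$ & $H_3,U$\\
$(-1,-1/c)$ & $H_2,H_3,V_-$ & $(1/c,c^2)$ & $H_4,U$\\
$(1/c,1)$ & $H_1,H_2,U$ & $(\epsilon c,\epsilon c^2)$ & $H_1,U_\epsilon$\\
$(\epsilon c,\epsilon)$ & $H_3,H_4,U_\epsilon$ & $(\epsilon c,\epsilon/c^2)$ & $H_2,U_\epsilon$\\
\hline
\end{tabular}
\medskip
\caption{The twelve intersection points of $\A_\epsilon$.}\label{tab}
\end{table}

The unions $H_1\cup H_2$ and $H_3\cup H_4$ are the zero sets of
\begin{align*}
P&:=(w-cs)(csw-1)=cs(w-1)^2-w(cs-1)^2,\\
Q&:=(cw-s)(sw-c)=cs(w-1)^2-w(s-c)^2 .
\end{align*}
From the right-hand sides we get
\begin{align}
P-Q&=(1-c^2)(s^2-1)\,w,\label{eq:PQ}\\
P\,(s-c)^2-Q\,(cs-1)^2&=c(1-c^2)\,s\,(s^2-1)(w-1)^2.\label{eq:key}
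\end{align}
Equation \eqref{eq:key} is the restriction to a translated subtorus of one of the relations for type $C_3$ in \cite[Table 1]{CL}. The hypertorus $w=1$ is not in the arrangement. It passes through the triple point on $U$, and it passes through the triple point on $U_\epsilon$ only when $\epsilon=1$. This is the difference that the poset of layers does not record.

\subsection{The cohomology rings}

For $H\in\A_\epsilon$ let $\omega_H$ be $\frac1{2\pi i}\dlog$ of an equation of $H$, and define $\omega_s,\omega_w$ in the same way from $s$ and $w$. These ten forms give a basis of $H^1(M_\epsilon;\Z)$. We write $\omega_j$ for $\omega_{H_j}$.

\begin{Prop}\label{prop:ring}
Matching these bases defines a ring isomorphism $H^*(M_+;\Z)\simeq H^*(M_-;\Z)$.
\end{Prop}

\begin{proof}
As $M_\epsilon$ is an affine surface, it has no cohomology above degree two. We first show that $H^2(M_\epsilon;\Z)$ is free and spanned by products.

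Let $\Sigma$ be the set of the twelve points. We have $H^2(T\setminus\Sigma)=H^2(T)$ and $H^3(T\setminus\Sigma)=\Z^\Sigma$. Hypertori are principal divisors, so the Gysin sequence reads
$$0\to H^2(T)\to H^2(M_\epsilon)\to\bigoplus_{H}H^1(H\setminus\Sigma)\to\Z^\Sigma,$$
where the last map adds up the residues at each point. This proves freeness. Modulo $\omega_s\omega_w$ and the products $\omega_H\omega_s$ and $\omega_H\omega_w$, a class is determined by its iterated residues $r_{H,p}\in\Z$, which satisfy $\sum_{H\ni p}r_{H,p}=0$ for every $p$. The product $\omega_H\omega_{H'}$ has residues $1$ and $-1$ on $H$ and $H'$ at each point of $H\cap H'$, and no others. A vertical and a non-vertical hypertorus meet in exactly one point. So their products realize all admissible residues at the ten points that lie on a vertical hypertorus. The products $\omega_1\omega_2$ and $\omega_3\omega_4$ account for the two remaining points.

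It remains to compare the relations in degree two. Logarithmic forms inject into cohomology \cite[\S3.2]{Del}, so the relations are the combinations of products that vanish as forms. Put $\omega=\omega_{U_\epsilon}$ and write such a combination as $\eta+\omega\vartheta$, where $\eta$ and $\vartheta$ involve only the nine other generators.

Taking the residue along $U_\epsilon$ shows that $\vartheta$ restricts to zero there. Since $H_1$ and $H_2$ meet $U_\epsilon$ in double points, $\vartheta$ does not involve $\omega_1$ or $\omega_2$. The residue along $H_3$ is a combination of generators that restricts to zero on $H_3$. At the double point of $H_3\cap H_4$ we see that this combination does not involve $\omega_4$. At the triple point on $U_\epsilon$ we then see that it does not involve $\omega$. So $\vartheta$ does not involve $\omega_3$, and for the same reason it does not involve $\omega_4$. Restricting to $U_\epsilon$ once more excludes $\omega_w$.

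Thus $\eta+\omega\vartheta$ vanishes if and only if $\vartheta$ is a combination of $\omega_s,\omega_{V_+},\omega_{V_-},\omega_U$ and $\eta$ vanishes as a form. This condition does not depend on $\epsilon$.
\end{proof}

\subsection{Multiple fibres}

\begin{df}
For $\B\subseteq\A_\epsilon$, let $\Phi(\B)$ be the set of fibrations of $M(\B)$ with exactly two punctures and at least one multiple fibre. We regard $f\in\Phi(\B)$ as a function $M(\B)\to\C^*$ whose fibre over $1$ is multiple.
\end{df}

Such an $f$ is not a function of $s$ alone, since it would then have degree one and reduced fibres. We view $f$ as a rational function on $X=\C^*\times\PP^1$. The \emph{boundary curves} are the elements of $\B$ and the two curves $w=0$ and $w=\infty$. They are smooth and pairwise transverse. The last two meet only the vertical hypertori, and they do so in double points. The \emph{exponent} of a boundary curve is the order of $f$ along it.

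\begin{Lem}\label{lem:exponents}
Let $f\in\Phi(\B)$, and let $p\in X$ lie on a boundary curve with positive exponent and on one with negative exponent. Then $p$ lies on three boundary curves. Up to order and an overall sign, their exponents are $(1,-1,0)$ or $(1,1,-2)$. In the first case $f=1$ on the curve with exponent zero.
\end{Lem}

\begin{proof}
Let $k\geq2$ be the multiplicity of the fibre over $1$. Every component of the divisor $f=1$ in $X$, other than a boundary curve, has multiplicity divisible by $k$.

Suppose that just two of the curves through $p$ have nonzero exponent. In suitable local coordinates $f=x^\alpha/y^\beta$ with $\alpha,\beta>0$. The curve $x^\alpha=y^\beta$ is reduced and contains neither axis. So it must coincide with a third boundary curve through $p$. As that curve is smooth and transverse to both axes, $\alpha=\beta=1$.

Suppose now that there are three nonzero exponents. Replacing $f$ by $1/f$ if necessary, we can write $f=u\,x^\alpha y^\beta/z^\gamma$ near $p$. Here $u$ is a unit, $x,y,z$ are equations of the three curves, and $\alpha,\beta,\gamma>0$. The germ $ux^\alpha y^\beta-z^\gamma$ vanishes at $p$ and is divisible by none of $x,y,z$. So it is the $k$-th power of a germ defining a curve $G\ni p$.

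Blow up $p$, and let $E$ be the exceptional curve. The order of $f$ along $E$ is $\alpha+\beta-\gamma$. Assume that it is nonzero. Since $f=1$ on the strict transform of $G$, this transform meets $E$ at a point where $f$ is indeterminate. That point is a normal crossing of a zero and a pole of $f$. As above, the divisor $f=1$ is reduced there, a contradiction.

So $\gamma=\alpha+\beta$, and $f|_E$ is a rational function of degree $\gamma$. The form $\dlog f|_E$ has three simple poles, hence exactly one zero. Therefore $f|_E$ has just one critical point outside its zeros and poles, and it is simple. On the other hand, the lowest homogeneous part of $ux^\alpha y^\beta-z^\gamma$ is a $k$-th power, so every point of $E$ with $f=1$ is critical. This forces $\gamma=2$.
\end{proof}

\begin{Lem}\label{lem:delete}
Let $L$ be $U$ or $U_\epsilon$. Restriction is a bijection from $\Phi(\A_\epsilon\setminus\{L\})$ to the set of those $f\in\Phi(\A_\epsilon)$ for which $L$ has exponent zero. It preserves the multiplicities of the multiple fibres.
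\end{Lem}

\begin{proof}
Take $L=U_\epsilon$; the other case is symmetric. Let $f$ belong to either set, and let $m_j$ be the exponent of $H_j$. Suppose that $f$ is constant on $L$. By Table \ref{tab}, this means that $m_1=m_2=m_3+m_4=0$ and that $w=0$ has exponent zero. Lemma \ref{lem:exponents}, at the double point of $H_3\cap H_4$, gives $m_3=m_4=0$. Then $f$ is a function of $s$, which is impossible.

So $L$ meets every fibre in finitely many points. Removing these points affects neither the components of the fibres nor their multiplicities.
\end{proof}

\begin{Prop}\label{prop:both}
There is an element of $\Phi(\A_\epsilon)$ for which both $U$ and $U_\epsilon$ have nonzero exponent if and only if $\epsilon=1$.
\end{Prop}

\begin{proof}
For $\epsilon=1$ consider
$$f_0:=\frac{P\,(s-c)^2}{Q\,(cs-1)^2}\colon M_+\to\C^*.$$
By \eqref{eq:key}, its fibre over $1$ is the curve $w=1$ with multiplicity two. For $\lambda\neq0,1$, the polynomial $P(s-c)^2-\lambda Q(cs-1)^2$ is not a unit and is divisible by no equation of an element of $\A_+$. So $f_0$ is surjective. Near the double point $(-1/c,-1)$, the function $f_0$ is a unit times $P$. Hence for small $\lambda\neq0$ the fibre over $\lambda$ contains an annulus that covers a disc in the $s$-line twice. This fibre has degree two in $w$ and no vertical component, so it is irreducible. Thus the generic fibre is connected and $f_0\in\Phi(\A_+)$.

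Now let $\epsilon=-1$, and suppose that $f\in\Phi(\A_-)$ is such that $U$ and $U_-$ have nonzero exponents. Let $m_j$ be the exponent of $H_j$, and let $e_0,e_\infty$ be those of $w=0$ and $w=\infty$. Restriction to a generic vertical line gives
\begin{equation}\label{eq:sum}
m_1+m_2+m_3+m_4+e_0+e_\infty=0.
\end{equation}
These six numbers are not all zero, as $f$ is not a function of $s$. Each of the six curves meets $U$ or $U_-$ in a double point. If $U$ and $U_-$ had exponents of the same sign, Lemma \ref{lem:exponents} would thus contradict \eqref{eq:sum}. So we may assume that the exponent of $U$ is negative and that of $U_-$ is positive. The same double points now give
$$m_1,m_2\geq0,\qquad m_3,m_4\leq0,\qquad e_0=e_\infty=0.$$

The degree of $f$ in $w$ is $m_1+m_2=-(m_3+m_4)>0$. Since $H_1\cup H_2$ meets $H_3\cup H_4$ only on $V_\pm$, the function $f$ is nonconstant on every vertical line that is not in $\A_-$. Hence the multiple fibre has a non-vertical component, and $m_1+m_2\geq2$.

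Apply Lemma \ref{lem:exponents} at the triple points on $U$ and $U_-$. It gives $m_1=m_2=1$ and $m_3=m_4=-1$, and the exponents $-2$ and $2$ for $U$ and $U_-$. At the triple points on $V_\pm$ the lemma then shows that $V_+$ and $V_-$ have exponent zero, and that $f=1$ on both. Therefore
$$f=\lambda s^j\,\frac{P\,(s+c)^2}{Q\,(cs-1)^2}$$
for some $\lambda\in\C^*$ and $j\in\Z$. By \eqref{eq:PQ} we have $P=Q$ on $V_\pm$, so
$$|\lambda|\left|\frac{1+c}{1-c}\right|^2=1=|\lambda|\left|\frac{1-c}{1+c}\right|^2.$$
This means $|1+c|=|1-c|$, that is, $c=\pm i$. But $c^4\neq1$, a contradiction.
\end{proof}

\subsection{The characteristic varieties}

Let $M_\epsilon(N)$ be the cover of $M_\epsilon$ associated with the surjection $\pi_1(M_\epsilon)\to H_1(M_\epsilon;\Z/N)$.

\begin{Thm}\label{thm:pair}
The complexified toric arrangements $\A_+$ and $\A_-$ have the same characters, the same poset of layers and isomorphic integer cohomology rings. Nevertheless:
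\begin{itemize}
\item[(i)] $\V(M_+)$ has more components of dimension one than $\V(M_-)$;
\item[(ii)] $b_1(M_+(N))>b_1(M_-(N))$ for all sufficiently large even $N$.
\end{itemize}
In particular, the groups $\pi_1(M_+)$ and $\pi_1(M_-)$ are not isomorphic, and neither are their profinite completions.
\end{Thm}

\begin{proof}
The first sentence follows from Table \ref{tab} and Proposition \ref{prop:ring}.

The arrangements $\A_+\setminus\{U_+\}$ and $\A_-\setminus\{U_-\}$ are equal. The translation $(s,w)\mapsto(-s,-w)$ maps $\A_+\setminus\{U\}$ onto $\A_-\setminus\{U\}$ and $U_+$ onto $U_-$. Divide $\Phi(\A_\epsilon)$ into three parts: the fibrations for which $U_\epsilon$ has exponent zero, those for which $U$ has exponent zero and $U_\epsilon$ does not, and the rest. By Lemma \ref{lem:delete}, the first two parts for $\epsilon=-1$ are in bijection with the first two parts for $\epsilon=1$, and multiplicities are preserved. By Proposition \ref{prop:both}, the third part is empty for $\epsilon=-1$ and contains $f_0$ for $\epsilon=1$. So we have an injection
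$$\Phi(\A_-)\hookrightarrow\Phi(\A_+)\setminus\{f_0\}$$
that preserves orbifold groups. Theorem \ref{thm:arapura} now gives (i).

For (ii), recall that $b_1(M_\epsilon(N))$ is the sum of $\dim H^1(M_\epsilon;\C_\rho)$ over the characters with $\rho^N=1$. By Theorem \ref{thm:arapura}, up to an error bounded independently of $N$, this is a sum of nonnegative contributions of fibrations. The contribution of $f$ depends only on $N$, on the number of punctures and on the multiplicities of the multiple fibres.

Fibrations with $r\geq3$ punctures have no multiple fibres, by Theorem \ref{thm:fibr}. For each $r$ their number is the same for $M_+$ and $M_-$, by Corollary \ref{cor:comb} and Proposition \ref{prop:ring}. For $r=2$ we use the injection above. The group $\Gamma_{f_0}$ surjects onto $\Z*\Z/2$, so for even $N$ the fibration $f_0$ contributes at least $N$. Hence $b_1(M_+(N))-b_1(M_-(N))\geq N-O(1)$ for even $N$.

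Finally, $b_1(M_\epsilon(N))$ is determined by the profinite completion of $\pi_1(M_\epsilon)$.
\end{proof}

\begin{Rem}\label{rem:lines}
Under the double cover $(s,w)=(Y/X,XY)$, each $\A_\epsilon$ pulls back to an arrangement of twelve lines in the $(X,Y)$-plane. This does not give a pair of line arrangements with the same incidences. Fix a square root of $c$, and follow the triple points from the line $X=\sqrt c$ along the preimages of $U$, $V_+$, $U_\epsilon$ and $V_+$ in turn. One arrives at the line $X=\epsilon\sqrt c$. So upstairs the incidences detect $\epsilon$.
\end{Rem}

\end{document}
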